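\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\QED}{\quad Q.E.D.\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\rmk}{\noindent{\em Remark.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf Finitely Generated Simple Domains of Small Growth\\
Which Are Not Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented simple domain of Gelfand--Kirillov
dimension three which is neither left nor right noetherian. This answers a
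question of Bell, who proved that finitely generated simple domains of
quadratic growth are noetherian. The example consists of difference operators
preserving a space of polynomials, and exists over every field of
characteristic $p$ which is not algebraic over $\FF_p$. Using differential
operators instead, we obtain over every field of characteristic zero a
finitely generated simple domain of dimension four which is not noetherian on
either side. Both constructions give examples in all higher integer
dimensions.
\end{abstract}

\section{Introduction}\label{sec.intro}

Slow growth is known to impose strong finiteness conditions on a finitely
generated algebra, \cite{KL00}. A prime algebra of this kind whose
Gelfand--Kirillov (GK) dimension equals one is a finite module over a
noetherian center, \cite{SW84}. A connected graded domain of GK dimension two
which is generated by finitely many elements of degree one is again
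noetherian, \cite{AS95}. In 2007 Bell obtained a result of this type which
needs no grading: every finitely generated {\em simple} Goldie algebra of
quadratic growth is noetherian and has Krull dimension one,
\cite[Theorem~1.1]{Be09}. The Goldie condition cannot be dropped, as the
simple groupoid algebras of \cite{Ne16} show, but it holds automatically for
domains of finite GK dimension. Thus every finitely generated simple domain of
quadratic growth has the same chain conditions as the first Weyl algebra.

The reason can be stated briefly. The quotient of such a domain by a nonzero
left ideal grows at most linearly. Simplicity excludes finite-dimensional
modules, so each nonzero subquotient grows at least linearly, and there is
room for only finitely many of them. In dimension three the quotient may grow
quadratically, and the count gives nothing. Bell therefore posed the following
problem, \cite[Question~3.2]{Be09}:
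\begin{quote}
{\em Does there exist a non-noetherian finitely generated simple domain of GK
dimension $3$?}
\end{quote}
Non-noetherian domains of this dimension are plentiful, \cite{Ro04},
\cite{KRS05}, but the familiar ones are connected graded, and so are far from
simple. We have not found an answer to Bell's question in the literature.

In this paper we show that the answer is affirmative. Our example is defined
over any field of characteristic $p$ containing a transcendental element $q$.
It is the algebra of operators on the polynomials in $z$ generated by
multiplication by $z$, the dilations of ratios $q$ and $1-q$ and their
inverses, and the two corresponding Jackson derivatives. It is finitely
presented, and it has no Krull dimension at all, so that both conclusions of
Bell's theorem fail for cubic growth. Over fields of characteristic zero we
give a different construction, which produces a non-noetherian finitely
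generated simple domain of GK dimension four. We do not decide whether
dimension three can also occur in characteristic zero.

Both algebras are defined as the set of operators, within a simple noetherian
algebra, which leave a suitable subspace invariant. To describe the first one
we split an operator into homogeneous parts and observe that each part must
annihilate the monomials which it would otherwise carry out of the subspace.
This device was used for differential operators by Turbiner, \cite{Tu92}, and
by Finkel and Kamran, \cite{FK98}. The algebra so obtained belongs to the
class of $\ZZ$-graded simple rings introduced by Bell and Rogalski,
\cite{BR16}, which is the work closest to ours; we nevertheless prove its
simplicity directly. The failure of the chain condition comes from Lech's
observation that an exponential polynomial in characteristic $p$ can vanish
at all the powers of $p$, \cite{Le53}. That an orbit meeting a curve
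infinitely often obstructs the noetherian property is an idea of Rogalski,
\cite{Ro04}, developed for connected graded rings; see also \cite{KRS05}. The
coefficient ring of the second algebra is obtained by adjoining the tails of a
power series, a classical procedure in commutative algebra, \cite{Na62},
\cite{HRW21}. What is needed here is a series for which this ring is not
noetherian, although all the tails are produced from the first one by a
derivation without invariant ideals.

Section~\ref{sec.growth} fixes our terminology on growth and records a
criterion for differential simplicity. In Section~\ref{sec.diff} we study the
algebra of difference operators and answer Bell's question
(Theorem~\ref{thm.p}). Section~\ref{sec.zero} contains the construction in
characteristic zero (Theorem~\ref{thm.zero}).

\section{Growth and differential simplicity}\label{sec.growth}

We collect here two elementary facts which will be needed later. All algebras
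are associative and unital over a field $k$.

A {\em frame} of a finitely generated algebra $A$ is a finite-dimensional
generating subspace $V$ containing $1$. We say that $A$ has {\em growth of
degree $d$} if there are constants $c_1,c_2>0$ such that
\begin{equation}\label{growth}
c_1n^d\leq\dim V^n\leq c_2n^d\,,\qquad n\geq1\,.
\end{equation}
Any frame lies in a power of any other, so this condition does not depend on
$V$. It implies that the GK dimension
$\limsup_n\log(\dim V^n)/\log n$ of $A$ equals $d$. The cases $d=2$ and $d=3$
are called quadratic and cubic growth.

\begin{lemma}\label{lemma.growth}
Let $A\subset R$ be finitely generated algebras. Suppose that $R$ has a frame
$W$ with $\dim W^n=O(n^d)$, and that there are $a_1,\ldots,a_d\in A$ for which
the monomials $a_1^{i_1}\cdots a_d^{i_d}$, $i_j\geq0$, are linearly
independent. Then $A$ has growth of degree $d$.
\end{lemma}
\pf Take a frame $V$ of $A$ containing the $a_j$. Then
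$\dim V^n\geq\binom{n+d}{d}$. Since $V\subset W^m$ for some $m$, we also have
$\dim V^n\leq\dim W^{mn}=O(n^d)$.\QED

Let $\de$ be a derivation of a commutative ring $C$. An ideal $J$ with
$\de J\subset J$ is called a {\em $\de$-ideal}, and $C$ is {\em $\de$-simple}
if it has no $\de$-ideals other than $0$ and $C$. The next criterion is
standard in differential algebra.

\begin{lemma}\label{lemma.exp}
Let $C$ be $\de$-simple and let $c\in C$. Suppose that $\de v\neq mcv$ for
every unit $v$ of $C$ and every integer $m\neq0$. Extend $\de$ to
$C[u^{\pm1}]$ by $\de u=cu$. Then $C[u^{\pm1}]$ is $\de$-simple.
\end{lemma}
\pf Let $J$ be a nonzero $\de$-ideal, and let $m\geq0$ be minimal such that
$J_m=J\cap(C+Cu+\cdots+Cu^m)$ is nonzero. As $u$ is invertible, minimality
shows that a nonzero element of $J_m$ has nonzero constant term and nonzero
coefficient of $u^m$. The constant terms of the elements of $J_m$ form a
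nonzero $\de$-ideal of $C$, so $J_m$ contains an element
$f=1+c_1u+\cdots+c_mu^m$. Now $\de f\in J_m$ has zero constant term, whence
$\de f=0$. If $m>0$, this gives $\de c_m=-mcc_m$. Then $c_m$ generates a
nonzero $\de$-ideal and is a unit, contrary to the hypothesis. Hence $m=0$ and
$1\in J$.\QED

\section{Difference operators in positive characteristic}\label{sec.diff}

Throughout this section $k$ is a field of characteristic $p>0$ containing an
element $q$ transcendental over $\FF_p$. We fix an integer $r\geq2$; Bell's
question concerns the case $r=2$. Put
\begin{equation}\label{qs}
q_1=q\,,\qquad q_2=1-q\,,
\end{equation}
and choose $q_3,\ldots,q_r$ so that $q_1,\ldots,q_r$ are pairwise
non-associate irreducible elements of $\FF_p[q]$. By unique factorization, the
products $q_1^{a_1}\cdots q_r^{a_r}$, $a\in\ZZ^r$, are pairwise distinct.

Let $\cO=k[x_1^{\pm1},\ldots,x_r^{\pm1}]$, let $\si$ be the automorphism of
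$\cO$ with $\si(x_j)=q_jx_j$, and let
$$
R=\cO[t^{\pm1};\si]=\bigoplus_{n\in\ZZ}t^n\cO\,,\qquad tf=\si(f)\,t\,,
$$
be the skew Laurent extension, which is a domain. For $i\in\ZZ$ we denote by
$\fm_i\subset\cO$ the maximal ideal of the point $P_i=(q_1^i,\ldots,q_r^i)$.
These points are distinct. Since $\si(f)(P_i)=f(P_{i+1})$, we have
\begin{equation}\label{shift}
\si^n(\fm_i)=\fm_{i-n}\,,
\end{equation}
and the formula
\begin{equation}\label{action}
(t^nf)\cdot z^i=f(P_i)\,z^{i-n}
\end{equation}
defines an action of $R$ on $k[z^{\pm1}]$. Thus $x_j$ is the dilation
$z\mapsto q_jz$ and $t^{-1}$ is multiplication by $z$; accordingly, we write
$z=t^{-1}$. The object of our study is the subalgebra
\begin{equation}\label{defA}
A=\big\{T\in R\;\big|\;T\cdot k[z]\subset k[z]\big\}\,.
\end{equation}

\subsection{Generators and relations}

Put $I_n=\cO$ for $n\leq0$, and
$$
I_n=\fm_0\cap\cdots\cap\fm_{n-1}=\fm_0\cdots\fm_{n-1}\,,\qquad n>0\,.
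$$
We also introduce the operators $d_j=t(x_j-1)$, which act by
$$
(d_j\cdot F)(z)=\frac{F(q_jz)-F(z)}{z}\,,
$$
and are therefore scalar multiples of the Jackson derivatives.

\begin{lemma}\label{lemma.graded}
We have $A=\bigoplus_{n\in\ZZ}t^nI_n$. The algebra $A$ is generated by $z$ and
the elements $x_j^{\pm1}$, $d_j$, $1\leq j\leq r$, and it has growth of degree
$r+1$.
\end{lemma}
\pf By \eqref{action}, the summands of $T=\sum_nt^nf_n$ send $z^i$ to
multiples of different monomials. Hence $T\in A$ if and only if $f_n(P_i)=0$
whenever $0\leq i<n$, which is the first assertion. The ideal $\fm_0$ is
generated by the $x_j-1$, so that $t\fm_0=\sum_jd_j\cO$. For $n>0$,
equation~\eqref{shift} gives
$$
(t\fm_0)^n=t^n\,\fm_{n-1}\cdots\fm_0=t^nI_n\,,\qquad t^{-n}I_{-n}=z^n\cO\,,
$$
and the second assertion follows. A word of length at most $n$ in the
$x_j^{\pm1}$ and $t^{\pm1}$ is a scalar multiple of a monomial
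$t^{a_0}x_1^{a_1}\cdots x_r^{a_r}$ with all $|a_j|\leq n$. We may thus apply
Lemma~\ref{lemma.growth} to the elements $z,x_1,\ldots,x_r$.\QED

\begin{lemma}\label{lemma.pres}
The algebra $A$ is finitely presented. It is defined by the relations saying
that the $x_j$ are invertible and commute, together with
\begin{gather}
x_iz=q_i\,zx_i\,,\qquad d_jx_i=q_i\,x_id_j\,,\label{rel1}\\
zd_j=x_j-1\,,\qquad d_jz=q_jx_j-1\,,\label{rel2}\\
d_i(x_j-1)=d_j(x_i-1)\,,\label{rel3}
\end{gather}
for $1\leq i,j\leq r$.
\end{lemma}
\pf These relations hold in $A$. Let $\tilde A$ be the algebra which they
define, and let $\pi:\tilde A\to A$ be the resulting surjection. By
\eqref{rel1}, $M=\sum_jd_j\cO\subset\tilde A$ is an $\cO$-bimodule. The
sequence $x_1-1,\ldots,x_r-1$ is regular, so its syzygies are generated by the
Koszul relations. In view of \eqref{rel3}, $\pi$ therefore maps $M$
isomorphically onto $t\fm_0$.

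Moving the elements of $\cO$ to the right by \eqref{rel1} and cancelling
adjacent letters $z$ and $d_j$ by \eqref{rel2}, we obtain
\begin{equation}\label{span}
\tilde A=\sum_{n\geq0}z^n\cO+\sum_{n>0}M^n\,.
\end{equation}
The summands are mapped by $\pi$ into different homogeneous components of $R$,
so it is enough to show that $\pi$ is injective on each of them. This is clear
for $z^n\cO$. The space $M^n$ is a quotient of the $n$-th tensor power of
$M\simeq t\fm_0$ over $\cO$. The assignment
$$
tf_1\otimes\cdots\otimes tf_n\mapsto
\si^{1-n}(f_1)\otimes\si^{2-n}(f_2)\otimes\cdots\otimes f_n
$$
identifies this tensor power with
$\fm_{n-1}\otimes_\cO\cdots\otimes_\cO\fm_0$, and its map to $t^nI_n$ with
multiplication. The latter map is bijective, because after localizing at any
maximal ideal of $\cO$ at most one factor differs from the unit ideal.\QED

\subsection{Two-sided ideals}

The ideals $I_n$ only involve the points $P_i$ with $i\geq0$, while their
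translates $\si^n(I_n)$ only involve those with $i<0$. This separation is what
makes $A$ simple; compare \cite{BR16}.

\begin{lemma}\label{lemma.simple}
The algebra $A$ is simple.
\end{lemma}
\pf Let $J$ be a nonzero ideal. Conjugation by $x_1$ preserves $J$ and acts on
$t^nI_n$ as the scalar $q^{-n}$. These scalars are distinct, so $J$ contains a
nonzero homogeneous element. Multiplying it by a nonzero element of $A$ of the
opposite degree, we find $0\neq f\in J\cap\cO$. For $n\geq0$ and $g\in I_n$,
the ideal $J$ contains
$$
t^{-n}\,f\,(t^ng)=\si^{-n}(f)\,g\qquad\text{and}\qquad
(t^ng)\,f\,t^{-n}=\si^n(f)\,\si^n(g)\,.
$$
By \eqref{shift}, this means that
\begin{equation}\label{twosides}
\si^{-n}(f)\,\fm_0\cdots\fm_{n-1}\subset J\,,\qquad
\si^{n}(f)\,\fm_{-n}\cdots\fm_{-1}\subset J\,,\qquad n\geq0\,.
\end{equation}
Suppose that $J\cap\cO$ lies in a maximal ideal $\fn$ of $\cO$. If
$\fn\neq\fm_i$ for all $i\geq0$, the first inclusion in \eqref{twosides} shows
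that $\si^{-n}(f)\in\fn$ for all $n\geq0$. Otherwise $\fn\neq\fm_i$ for all
$i<0$, and the second inclusion shows that $\si^n(f)\in\fn$ for all $n\geq0$.
The monomials of $\cO$ are eigenvectors of $\si$ with distinct eigenvalues. In
either case, therefore, Vandermonde's determinant shows that $\fn$ contains
every monomial occurring in $f$. This is impossible, since monomials are
units. Hence $1\in J$.\QED

\subsection{One-sided ideals}

We have not yet used the characteristic of $k$, nor the special
choice~\eqref{qs}. They enter through the element $h=x_1+x_2-1$ of $\cO$,
which satisfies
\begin{equation}\label{frob}
h(P_s)=q^s+(1-q)^s-1=0\,,\qquad s=1,p,p^2,\ldots
\end{equation}

\begin{lemma}\label{lemma.sum}
The cyclic left module $N=A/Ah$ contains an infinite direct sum of nonzero
submodules.
\end{lemma}
\pf Since $h$ commutes with $\cO\subset A$, right multiplication makes $N$ an
$(A,\cO)$-bimodule. The sets
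$$
N_s=\{v\in N\;|\;v\,\fm_s=0\}
$$
are thus left $A$-submodules. Their sum is direct, because right
multiplication by $x_1$ acts on $N_s$ as the scalar $q^s$. We claim that
$N_s\neq0$ whenever $s$ is a power of $p$. Put
$$
g_s=\prod_{i=0}^{s-1}(x_1-q^i)\in I_s\,,\qquad v_s=t^{s+1}g_s\,h\,.
$$
By \eqref{frob} we have $g_sh\in I_s\fm_s=I_{s+1}$, so that $v_s\in A$. If
$f\in\fm_s$, then $v_sf=(t^{s+1}g_sf)\,h\in Ah$. Finally, as $R$ is a domain,
$v_s\in Ah$ would imply $t^{s+1}g_s\in A$. This is excluded by
Lemma~\ref{lemma.graded}, since $g_s(P_s)\neq0$. The class of $v_s$ is
therefore a nonzero element of $N_s$.\QED

The corresponding statement for right modules follows from a symmetry of $A$.

\begin{lemma}\label{lemma.op}
The algebra $A$ is isomorphic to its opposite.
\end{lemma}
\pf The formulas $\tau(t)=t$ and $\tau(x_j)=(q_jx_j)^{-1}$ define an
anti-automorphism of $R$ with $\tau^2=1$, because
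$x_j^{-1}t=q_j\,tx_j^{-1}$. It preserves $\cO$, fixes $z$, and satisfies
$$
\tau(d_j)=\big((q_jx_j)^{-1}-1\big)t=t\,(x_j^{-1}-1)=-d_jx_j^{-1}\,.
$$
By Lemma~\ref{lemma.graded}, $\tau(A)\subset A$, and hence $\tau(A)=A$.\QED

We can now answer Bell's question, which is the case $d=3$ of the following
result.

\begin{thm}\label{thm.p}
Let $k$ be a field of characteristic $p>0$ which is not algebraic over
$\FF_p$, and let $d\geq3$ be an integer. There is a finitely presented simple
$k$-algebra which is a domain, has growth of degree $d$, and is neither left
nor right noetherian. Moreover, it has neither left nor right Krull dimension.
\end{thm}
\pf Take the algebra \eqref{defA} with $r=d-1$. It is a subalgebra of the
domain $R$. By Lemmas~\ref{lemma.graded}, \ref{lemma.pres} and
\ref{lemma.simple}, it has growth of degree $d$ and is finitely presented and
simple. A noetherian module contains no infinite direct sum of nonzero
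submodules, and neither does a module with Krull dimension,
\cite[6.2.6]{MR01}. Both properties pass from $A$ to its cyclic modules, so
Lemma~\ref{lemma.sum} excludes them on the left. Lemma~\ref{lemma.op} then
excludes them on the right.\QED

\rmk Suppose instead that $k$ has characteristic zero and that the $q_j$ are
multiplicatively independent. By the Skolem--Mahler--Lech theorem,
\cite{Le53}, a nonzero element of $\cO$ then vanishes at only finitely many of
the points $P_i$. There is thus no substitute for \eqref{frob}, and another
mechanism is required.

\section{Differential operators in characteristic zero}\label{sec.zero}

We now let $k$ be any field of characteristic zero, and fix an integer
$r\geq1$; dimension four corresponds to $r=1$. Let
$$
C=k[x,y_1^{\pm1},\ldots,y_r^{\pm1},u^{\pm1}]\,,\qquad y=y_1\,,\qquad
w=x(y-1)\,,
$$
and let $\de$ be the $k$-derivation of $C$ given by
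\begin{equation}\label{delta}
\de x=1\,,\qquad \de y_j=x^{j-1}y_j\,,\qquad
\de u=(\de w)\,u=(y-1+xy)\,u\,.
\end{equation}
It extends to the Laurent polynomial ring $C[x^{-1}]$, and we form the domain
of differential operators
$$
S=C[x^{-1}][t;\de]\,,\qquad tf-ft=\de f\,.
$$
Put $K=k[y_1^{\pm1},\ldots,y_r^{\pm1}]$ and $\cM=K[[x]]$. The first two
formulas in \eqref{delta}, applied term by term, define a derivation $\de$ of
$\cM[x^{-1}]$ which preserves $\cM$. The substitution $u\mapsto e^w$ gives a
ring homomorphism $\ph:C[x^{-1}]\to\cM[x^{-1}]$ commuting with $\de$. Hence
$S$ acts on $\cM[x^{-1}]$, with $f$ acting as multiplication by $\ph(f)$ and
$t$ acting as $\de$. In analogy with \eqref{defA}, we set
\begin{equation}\label{defD}
D=\big\{T\in S\;\big|\;T\cdot\cM\subset\cM\big\}\,.
\end{equation}
The exponent $w$ has been chosen so that $e^w$ reduces to $1$ both for $x=0$
and for $y=1$. The first fact will give finite generation, and the second an
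infinite ascending chain.

\subsection{Generators}

For $n\geq0$ let $E_n=\sum_{0\leq i<n}w^i/i!$, and consider the tails
$u_n=(u-E_n)/x^n$ of the exponential series. Then $u_0=u$, and
\begin{equation}\label{rec}
u_n=x\,u_{n+1}+\frac{(y-1)^n}{n!}\,.
\end{equation}
We denote by $B$ the subring $C[u_1,u_2,\ldots]$ of $C[x^{-1}]$.

\begin{lemma}\label{lemma.B}
We have $B=\ph^{-1}(\cM)$. In particular $\de B\subset B$, and $D=B[t;\de]$.
\end{lemma}
\pf Since $\ph(u_n)=\sum_{i\geq n}x^{i-n}(y-1)^i/i!$, we have
$\ph(B)\subset\cM$. By \eqref{rec}, each $u_n$ is congruent modulo $xB$ to an
element of $K$. In particular $u\equiv1$, and so $u^{-1}\equiv1$. Thus every
$b\in B$ has the form $b_0+xb'$ with $b_0\in K$ and $b'\in B$, and $b_0$ is
the constant term of $\ph(b)$. Now let $\ph(f)\in\cM$, and write $f=b/x^m$
with $b\in B$ and $m\geq0$ minimal. If $m>0$, then $b_0=0$ and
$f=b'/x^{m-1}$, a contradiction. Hence $f\in B$.

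It follows that $\de B\subset B$ and $B[t;\de]\subset D$. Conversely, let
$T=\sum_{i\leq m}f_it^i\in D$. Taking $m$ successive commutators with
$x\in D$, we obtain $m!\,f_m\in D$. Applying this operator to $1\in\cM$ gives
$f_m\in B$. We conclude by subtracting $f_mt^m$ and using induction on
$m$.\QED

\begin{lemma}\label{lemma.gen}
The algebra $D$ is generated by $x$, $y_1^{\pm1},\ldots,y_r^{\pm1}$,
$u^{\pm1}$, $u_1=(u-1)/x$ and $t$. It has growth of degree $r+3$.
\end{lemma}
\pf Let $n\geq1$. From $\de(u-E_n)=(\de w)(u-E_{n-1})$ and \eqref{rec} we get
\begin{align*}
\de u_n&=\frac{(\de w)\,u_{n-1}-n\,u_n}{x}\\
&=(\de w)\,u_n-n\,u_{n+1}
+\frac{(y-1)^{n-1}}{(n-1)!}\cdot\frac{\de w-(y-1)}{x}\,.
\end{align*}
The last fraction equals $y$, so that
\begin{equation}\label{next}
n\,u_{n+1}=(\de w)\,u_n+\frac{y\,(y-1)^{n-1}}{(n-1)!}-(tu_n-u_nt)\,.
\end{equation}
The subalgebra generated by $C$, $u_1$ and $t$ therefore contains every $u_n$,
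and equals $D$ by Lemma~\ref{lemma.B}.

Let $F_m\subset C[x^{-1}]$ be the span of the Laurent monomials whose
exponents have absolute values adding up to at most $m$. By \eqref{delta},
$\de F_m\subset F_{m+r+1}$. The frame $W=F_1+kt$ of $S$ thus satisfies
$$
W^n\subset\sum_{i=0}^nF_{(r+1)n}\,t^i\,,
$$
and $\dim W^n=O(n^{r+3})$. We now apply Lemma~\ref{lemma.growth} to the
elements $x,y_1,\ldots,y_r,u,t$.\QED

\subsection{Two-sided ideals}

\begin{lemma}\label{lemma.Dsimple}
The rings $C$ and $B$ are $\de$-simple, and the algebra $D$ is simple.
\end{lemma}
\pf The ring $k[x]$ is $\de$-simple. We adjoin $y_1^{\pm1},\ldots,y_r^{\pm1}$
and $u^{\pm1}$ in turn, using Lemma~\ref{lemma.exp}. A unit $v$ of
$k[x,y_1^{\pm1},\ldots,y_{j-1}^{\pm1}]$ is a scalar multiple of a monomial in
$y_1,\ldots,y_{j-1}$. Hence $\de v/v$ is a linear combination of the powers
$x^i$ with $0\leq i<j-1$, and is not a nonzero multiple of $x^{j-1}$. At the
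last step $\de v/v\in k[x]$, whereas $\de w\notin k[x]$. Thus $C$ is
$\de$-simple. Since $B\subset C[x^{-1}]$, a nonzero $\de$-ideal of $B$ meets
$C$ in a nonzero $\de$-ideal, and so contains $1$.

Let $J$ be a nonzero ideal of $D$. Repeated commutators with $x$ turn a
nonzero element of $J$ into a nonzero multiple of its leading coefficient, so
$J\cap B\neq0$. This intersection is a $\de$-ideal of $B$, because
$\de f=tf-ft$. Hence $1\in J$.\QED

\subsection{One-sided ideals}

\begin{lemma}\label{lemma.chain}
The ideals $\fp_n=(y-1)B+u_nB$, $n\geq1$, form a strictly ascending chain.
\end{lemma}
\pf Equation~\eqref{rec} gives $\fp_n\subset\fp_{n+1}$. Suppose that
$u_{n+1}=a(y-1)+b\,u_n$ with $a,b\in B$. This is an identity of Laurent
polynomials. Setting $y=1$ in it, we obtain
$$
\frac{u-1}{x^{n+1}}=b\big|_{y=1}\cdot\frac{u-1}{x^n}\,,
$$
so that $b|_{y=1}=x^{-1}$. On the other hand, the substitution $y=u=1$ sends
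every $u_m$ with $m\geq1$ to zero. It therefore maps $B$ into
$k[x,y_2^{\pm1},\ldots,y_r^{\pm1}]$, which does not contain $x^{-1}$. This is
a contradiction.\QED

Combining these lemmas, we arrive at the counterpart of Theorem~\ref{thm.p}.

\begin{thm}\label{thm.zero}
Let $k$ be a field of characteristic zero, and let $d\geq4$ be an integer.
There is a finitely generated simple $k$-algebra which is a domain, has growth
of degree $d$, and is neither left nor right noetherian.
\end{thm}
\pf Take the algebra \eqref{defD} with $r=d-3$. It is a subalgebra of the
domain $S$. By Lemmas~\ref{lemma.gen} and \ref{lemma.Dsimple}, it is finitely
generated and simple, with growth of degree $d$. Lemma~\ref{lemma.B} gives
$D=\bigoplus_it^iB=\bigoplus_iBt^i$, whence
$$
D\,\fp_n=\bigoplus_{i\geq0}t^i\,\fp_n\,,\qquad
\fp_nD=\bigoplus_{i\geq0}\fp_n\,t^i\,.
$$
By Lemma~\ref{lemma.chain}, these are strictly ascending chains of left and of
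right ideals, respectively.\QED

\rmk The two theorems leave open Bell's question restricted to fields of
characteristic zero, where we reach dimension four but not three, and to
algebraic extensions of finite fields, where neither construction applies.

\end{document}
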